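\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\langle x\rangle}

\begin{document}

\title[Surfaces of finite total curvature]{Laplacian on surfaces of finite total curvature: absolute continuity, multiplicity, resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplace--Beltrami operator on a complete surface that has an end of finite total curvature and quadratic area growth. No pointwise bound on the curvature is assumed. We prove that the spectrum is purely absolutely continuous, fills $[0,\infty)$, and has infinite multiplicity. If all ends are of this type, we obtain weighted resolvent estimates up to the spectrum, with exponential dependence on the frequency. Both results follow from an a priori estimate for the Helmholtz equation. Its weight is a convex function that we construct on the end.
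\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the self-adjoint operator
\[
H=-\Delta\quad\text{in } L^2(M,dA),
\]
where $(M,g)$ is a smooth, connected, complete, noncompact surface with Gauss curvature $K$. Surfaces of finite total curvature,
\begin{equation}\label{ftc}
\int_M|K|\,dA<\infty,
\end{equation}
have been studied since Cohn-Vossen \cite{Co} and Huber \cite{Hu1}. They have finite topology and satisfy $\int_MK\,dA\le2\pi\chi(M)$. The inequality is strict exactly when the area of balls grows quadratically (see \cite{SST}). The spectral type of $H$, on the other hand, is usually determined under pointwise assumptions on the metric. We address the following problem.\smallskip

{\it Suppose \eqref{ftc} holds and the area grows quadratically. Is the spectrum of $H$ purely absolutely continuous?}\smallskip

The answer is affirmative, and only one end matters. By an end we mean a closed subset $\En\subset M$ diffeomorphic to $\mathbb S^1\times[0,\infty)$. We call it {\it conical} if
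\begin{equation}\label{con}
\int_\En|K|\,dA<\infty,\qquad \beta(\En):=\frac1{2\pi}\Bigl(\int_{\partial\En}k_g\,ds-\int_\En K\,dA\Bigr)>0 .
\end{equation}
The sign of the geodesic curvature $k_g$ is such that $\beta=1$ for the exterior of a Euclidean disc. By the Gauss--Bonnet formula, $\beta(\En)$ does not change if $\En$ is replaced by a smaller end.

\begin{theorem}\label{T1}
Suppose $M$ has a conical end. Then $H$ is unitarily equivalent to the Laplacian of the Euclidean plane. That is, its spectrum is purely absolutely continuous and has infinite multiplicity at a.e.\ point of $[0,\infty)$.
\end{theorem}

Outside that end, $M$ is only required to be complete. Under \eqref{ftc}, there are finitely many ends and $2\pi\chi(M)-\int K\,dA=2\pi\sum_j\beta(\En_j)$. This gives the answer to the problem.

\begin{corollary}\label{C1}
If \eqref{ftc} holds and $\int_MK\,dA<2\pi\chi(M)$, then $H$ is unitarily equivalent to the Laplacian of the Euclidean plane. In particular, it has no singular continuous spectrum.
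\end{corollary}

The strict inequality cannot be dropped, see Lemma \ref{sharp}. The next result is quantitative. Fix $o\in M$ and let $\lx=1+{\rm dist}(x,o)$.

\begin{theorem}\label{T2}
Suppose $M$ is the union of a compact set and finitely many conical ends. For every $s>1/2$ and $\lambda_0>0$, there is $C$ such that
\[
\sup_{\epsilon\ne0}\bigl\|\lx^{-s}(H-\lambda-i\epsilon)^{-1}\lx^{-s}\bigr\|\le e^{C\sqrt\lambda},\qquad\lambda\ge\lambda_0 .
\]
\end{theorem}

Let us compare these statements with earlier work. For simply connected surfaces with $K\le0$, Donnelly \cite{Do1} excluded eigenvalues when, roughly, $K=O(r^{-3-\delta})$. Kumura \cite{Ku1} treated ends with global geodesic polar coordinates and pinched, quadratically decaying radial curvature. Ito and Skibsted \cite{IS} excluded eigenvalues assuming that there is a function $r$ with $\nabla^2r^2\ge cg$ and with pointwise control of $\Delta r^2$. Absolute continuity was obtained by Xavier \cite{Xa} above a threshold, and by Melrose \cite{Me}, Donnelly \cite{Do2}, and Kumura \cite{Ku2}. Each of these works assumes pointwise power decay, e.g., $\Delta r=c/r+O(r^{-1-\delta})$ in \cite{Ku2}. For submanifolds with second fundamental form in $L^p$, the essential spectrum was recently found in \cite{DLZ}. The exponential bound in Theorem \ref{T2} is due to Burq \cite{Bu} for compact perturbations of Euclidean space and to Cardoso and Vodev \cite{CV} for ends that satisfy pointwise bounds in polar coordinates.

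Condition \eqref{con} is scale invariant and gives no information of this kind. The curvature can be unbounded from above and below, and the distance function need not be smooth near infinity. We are not aware of an earlier result on the singular continuous spectrum or on the resolvent under \eqref{con} alone.\smallskip

The difficulty is visible in a conformal coordinate $z$. There, the metric is $e^{2u}|dz|^2$ and $\nabla u$ is a Cauchy integral of the curvature measure. The radial Morawetz multiplier then produces errors $\int|\psi|^2|z-z'|^{-1}dz$, and the Morrey--Campanato norm of $\psi$ fails to control them by a logarithm. We use instead the gradient of a function $b$ that is exactly convex for the given metric. Its Hessian is sought as a superposition of nonnegative rank one tensors carried by rays of a flat cone. Every such ray has small total geodesic curvature, and this turns the compatibility condition into a contraction in $L^1$. We can also add enough convexity to dominate the oscillation of $\Delta b$ at the scale of the wavelength. This is done in the first part of the paper. In the second part, we prove an a priori estimate for the Helmholtz equation and deduce both theorems.

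Several ingredients are borrowed. Convex functions serve as multipliers in \cite{Xa,Do2,IS}. For multiplier estimates for Helmholtz equations whose coefficients obey only summability conditions, see \cite{PV,De}. Combining a bounded Carleman weight with a Morawetz multiplier is the method of \cite{CV,Da}. The tensors in Lemma \ref{fan} are versions of the Flamant--Michell radial stress fields of plane elasticity \cite{TG}.\bigskip

{\bf Notation}
\begin{itemize}
\item $\nabla,\nabla^2,\Delta,dA$ refer to $g$, and $\nabla_0,\Delta_0$ refer to the flat metric of a conformal coordinate.
\item $B(\zeta,r)$ is a Euclidean disc, and $2B$ is the concentric disc of twice the radius. For a function $f$, $f_B$ is its Euclidean mean over $B$ and $\|f\|_{q,B}=((|f|^q)_B)^{1/q}$.
\item $f_1\lesssim f_2$ means $f_1\le Cf_2$, and $\sim$ is the two-sided bound. Unless we say otherwise, $C$ depends only on $\beta(\En)$. Inequalities between symmetric tensors are understood in the sense of quadratic forms, a.e.
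\item $\sE(\Lambda)$ is the spectral projection of $H$. For bounded $\Lambda$, it has a smooth kernel with diagonal $e(\Lambda,x)$. Recall that $e(\Lambda,x)$ is the supremum of $|\psi(x)|^2$ over $\psi\in{\rm ran}\,\sE(\Lambda)$, $\|\psi\|\le1$.
\end{itemize}

\section{Part 1. Convex functions on a conical end}

\subsection{Formulation of main result}

Let $\beta>0$ and $\Cy=\C/2\pi i\beta\mathbb Z$, with coordinate $\zeta=t+i\theta$. Functions on $\Cy$ are identified with periodic functions on $\C$. An {\it $\eps$-model} is a metric $g=e^{2U}|d\zeta|^2$ on $\Cy$ such that
\begin{equation}\label{model}
U=t+\nu,\qquad \nu(\zeta)=\frac1{2\pi}\int_\Cy G(\zeta-\xi)\mu(\xi)\,d\xi,\qquad G(\zeta)=\log|1-e^{\zeta/\beta}|,
\end{equation}
where $\nu$ is smooth, $\nu=0$ on some half-cylinder $t\le t_0$, and $\mu=\Delta_0\nu$ satisfies $\|\mu\|_{L^1(\Cy)}\le\eps$. Here $d\xi$ is Lebesgue measure, and $\eps$ is always small. If $\nu=0$, we get the flat cone of angle $2\pi\beta$.

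\begin{lemma}\label{red}
For every small $\eps$, a conical end $\En$ contains a smaller end which is isometric to a half-cylinder $\{t\ge t_1\}$ in an $\eps$-model with $|\beta-\beta(\En)|\le\eps$.
\end{lemma}

Let $\bar\nu(t)$ be the mean of $\nu$ in $\theta$, and put
\[
\rho(t)=e^{t+\bar\nu(t)},\qquad e_t=e^{-U}\partial_t,\qquad e_\theta=e^{-U}\partial_\theta .
\]
Suppose we are given a positive function $k(t)$ with $|(\log k)'|\le1$. It will be the local frequency. Define
\[
\ell(\zeta)=\sup\bigl\{r\le1:\ r\,k(t)\exp U_{B(\zeta,r)}\le1\bigr\}.
\]
The disc $B=B(\zeta,\ell(\zeta))$ will be called a {\it cell}. In statements about a cell, $k$, $\rho$, and $\ell$ are evaluated at its center.

\begin{theorem}\label{TC}
For every small $\eta>0$, there are $\eps,N>0$ with the following property. Take an $\eps$-model, a function $k$ as above, and a compactly supported $m_*\ge0$ with $\|m_*\|_1\le\eps$. Then there is $b$, which belongs to $W^{2,q}_{\rm loc}(\Cy)$ for all $q<2$, such that
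\begin{equation}\label{A}
\nabla^2b\ge0,\qquad|\nabla b-e_t|\lesssim\eta,\qquad b\sim\rho .
\end{equation}
Moreover, for every cell $B$ with $k\rho\ge N$, there are numbers $h(B)$ and $P(B)$ such that
\begin{gather}
\nabla^2b\gtrsim\min(1,e^{U_B-U})\bigl(\rho^{-1}e_\theta\otimes e_\theta+P(B)g\bigr)\quad\text{on }2B,\label{B}\\
\|\Delta b-h(B)\|_{3/2,B}\lesssim\eta P(B)+k^{-1}\rho^{-2},\label{C}\\
\|\Delta b\|_{3/2,2B}+|h(B)|+P(B)\lesssim\eta k,\qquad P(B)\gtrsim k\int_Bm_*\,d\xi.\label{D}
\end{gather}
\end{theorem}

The implied constants do not depend on $\eta$, $k$, or $m_*$. In the next section, we prove Lemma \ref{red} and estimate $\nu$. Then we introduce the tensors from which $\nabla^2b$ is built and prove the theorem.

\subsection{Basic estimates for the conformal factor}

\begin{proof}[Proof (of Lemma \ref{red})]
We use Huber's theorem (\cite{Hu1,Hu2}, see also \cite{HT}): near infinity, a complete end with integrable curvature is isometric to $\{|z|>1\}$ with a metric $e^{2u}|dz|^2$, where
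\begin{equation}\label{hub}
u=\mathcal P(1_{|z|>1}\Delta_0u)+a\log|z|+h,\qquad \mathcal Pf(z)=\frac1{2\pi}\int\log\Bigl|1-\frac z{z'}\Bigr|f(z')\,dz',
\end{equation}
$a\in\R$, and $h$ is harmonic and bounded near infinity.

Take a smooth cutoff $\chi$, equal to $1$ near infinity and supported so far out that $\|\chi\Delta_0u\|_1<\eps/3$. Let $\nu_1=\mathcal P(\chi\Delta_0u)$. Near infinity,
\[
u=(\beta-1)\log|z|+\nu_1+h_1+{\rm const}
\]
for some $\beta\in\R$ and a harmonic $h_1=O(1/|z|)$. Replace $h_1$ by $\chi(z/R)h_1$, whose Laplacian has $L^1$ norm $O(1/R)$. The function $\nu_1$ is harmonic near $0$ and $\nu_1(0)=0$. So, cutting it off on a disc of small radius $r$ changes its Laplacian by $O(r)$ in $L^1$.

Let $\nu$ be the sum of the two modified functions. We can assume $\|\Delta_0\nu\|_1\le\eps$. The difference $\nu-\mathcal P\Delta_0\nu$ is harmonic in $\C$, grows at most logarithmically, and vanishes at $0$. Hence it is zero. Computing \eqref{con} on large circles gives $\beta(\En)=\beta+(2\pi)^{-1}\int\Delta_0\nu$. It remains to put $\zeta=\beta\log z+{\rm const}$.
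\end{proof}

Let $d(\zeta,\xi)$ be the minimum of $1$ and the flat distance on $\Cy$. We have
\begin{equation}\label{grad}
|\nabla_0G(\zeta-\xi)|\lesssim1/d(\zeta,\xi),\qquad|\bar\nu'|\lesssim\eps,
\end{equation}
the latter because the mean of $G$ in $\theta$ is $\max(t,0)/\beta$. Once a disc $B=B(\zeta,r)$ is fixed, we write $d=d(\zeta,\xi)$ and
\[
\vartheta(B)=\int_\Cy\frac{r}{r+d}\,|\mu(\xi)|\,d\xi\le\eps .
\]

\begin{lemma}\label{conf}
Let $B=B(\zeta,r)\subset B'=B(\zeta',r')$, where $r'\le10$. Then
\begin{gather}
\|e^{\pm(U-U_B)}-1\|_{100,B}\lesssim r+\vartheta(B),\label{c1}\\
|\nu_B-\nu_{B'}|\lesssim\eps\bigl(1+\log(r'/r)\bigr),\qquad|\nu_{B(\zeta,1)}-\bar\nu(t)|\lesssim\eps,\label{c2}\\
e^{|\nu_B-\bar\nu(t)|}\lesssim1+\int_\Cy(r+d)^{-1/2}|\mu|\,d\xi\quad\text{if }r\le1.\label{c3}
\end{gather}
Also, $\int_{-\infty}^te^{U(t'+i\theta)}dt'\sim\rho(t)$ for all $t$ and $\theta$.
\end{lemma}

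\begin{proof}
If $d\ge2r$, the oscillation of $G(\cdot-\xi)$ on $B$ is $O(r/d)$. If $d<2r$, then on $B$ this function is a sum of a function of bounded oscillation and of boundedly many terms $\log(|\cdot-\xi'|/r)$ with $|\xi'-\zeta|\le3r$. In both cases, the mean of
\[
\exp\Bigl(c\,\frac{r+d}r\,\bigl|G(\cdot-\xi)-G(\cdot-\xi)_B\bigr|\Bigr)
\]
over $B$, or over its horizontal diameter, is bounded if $c$ is small. As in \cite{BM}, Jensen's inequality gives the same bound for $\exp(c|\nu-\nu_B|/\vartheta(B))$. This implies \eqref{c1}.

By \eqref{grad}, the mean of $r|\nabla_0\nu|$ over $B$ is $O(\vartheta(B))$. The Poincar\'e inequality along a chain of doubling discs gives the first bound in \eqref{c2}. The second holds because $\nabla_0\nu$ has $L^1$ norm $O(\eps)$ on the annulus of width $2$ around $\zeta$. Together with the exponential bound on diameters and \eqref{grad}, it gives the last claim of the lemma.

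Finally, integration of $|r\partial_r\nu_{B(\zeta,r)}|\lesssim\vartheta(B(\zeta,r))$ yields
\[
|\nu_B-\bar\nu(t)|\lesssim\eps+\int|\mu|\log\frac2{r+d}\,d\xi .
\]
We apply Jensen's inequality with the measure $|\mu|/\eps$, of mass at most one, and use $x^{C\eps}-1\le2C\eps x^{1/2}$ for $x\ge1$. This gives \eqref{c3}.
\end{proof}

By \eqref{c2}, $\ell\lesssim(k\rho)^{-1/2}$. So, if $k\rho$ is large, the cell is small and
\begin{equation}\label{cell}
e^{-U_B}=k\ell .
\end{equation}

\begin{lemma}\label{slow}
If $k\rho$ is large at $\zeta$ and $d=d(\zeta,\xi)<1$, then
\[
\ell(\zeta)^2\lesssim\ell(\xi)(\ell(\xi)+d),\qquad\ell(\zeta)+d\sim\ell(\xi)+d .
\]
In particular, cells whose doubles intersect have comparable radii.
\end{lemma}

\begin{proof}
For the first bound, we can assume $\ell(\zeta)\ge\ell(\xi)$. Both cells lie in $B(\zeta,\ell(\zeta)+d)$. Then \eqref{c2} and \eqref{cell} give $\ell(\zeta)/\ell(\xi)\lesssim((\ell(\zeta)+d)/\ell(\xi))^{1/2}$, and the bound follows. The other claims are obtained by using it also with $\zeta$ and $\xi$ interchanged.
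\end{proof}

\subsection{Study of auxiliary tensors}

We identify the vector $Y_1e_t+Y_2e_\theta$ with the number $Y=Y_1+iY_2$. The Levi-Civita connection becomes
\[
DY=dY+i(d\theta+\sa)Y,\qquad\sa=\sa_1dt+\sa_2d\theta=-\nu_\theta\,dt+\nu_t\,d\theta .
\]
For a complex $1$-form $\omega=\omega_1dt+\omega_2d\theta$, put
\[
D_0\omega=d\omega+i\,d\theta\wedge\omega,\qquad D\omega=D_0\omega+i\,\sa\wedge\omega .
\]
We identify $f\,dt\wedge d\theta$ with $f$. Then $DDY=i\mu Y$. We also regard $\omega$ as the real $2\times2$ matrix with columns $\omega_1,\omega_2$. If $DY=\omega$, the matrix of $\nabla Y$ in the frame $e_t,e_\theta$ is $e^{-U}\omega$. For example, $i\,d\theta$ is the matrix ${\rm diag}(0,1)$, and $D_0(i\,d\theta)=0$.

The curves
\[
\gamma_{\xi,a}(r)=\xi+\log(1+re^{ia}),\qquad r>0,\quad|a|<2,
\]
are geodesic rays of the flat cone. The next lemma says that their total absolute geodesic curvature in the metric $g$ is small.

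\begin{lemma}\label{ray}
If $\gamma$ is one of the rays $\gamma_{\xi,a}$ or a line $\theta={\rm const}$, then $\int|\sa(\dot\gamma)|\lesssim\eps$.
\end{lemma}

\begin{proof}
Let $z=e^{\zeta/\beta}$. By \eqref{model}, $\sa$ is an integral of the forms $d\arg(z-z')$ against a measure of total variation at most $\eps$. In the $z$-plane, $\gamma$ is a half-line or the curve $z_0(1+re^{ia})^{1/\beta}$. The tangent of the latter turns monotonically, by at most $2|1/\beta-1|$. So, $\gamma$ consists of boundedly many convex arcs, each turning by at most $\pi/2$. Almost every line through $z'$ meets such an arc at most twice. Hence the variation of $\arg(z-z')$ on the arc is at most $2\pi$.
\end{proof}

Let $\Gamma\subset\C$ be the union of the rays $\gamma_{0,a}$. It lies in $\{t>-1,\,|\theta|<2\}$. The function $\alpha(\zeta)=\arg(e^\zeta-1)$ equals $a$ on $\gamma_{0,a}$. For real $f\in C_c^\infty(-2,2)$, define
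\[
\Phi_f=f(\alpha)\,ie^{i(\alpha-\theta)}d\alpha\ \text{ on }\Gamma,\qquad\Phi_f=0\ \text{ on }\C\setminus\Gamma .
\]

\begin{lemma}\label{fan}
The matrix $\Phi_f$ is symmetric, and it is nonnegative if $f\ge0$. We have
\begin{gather}
D_0\Phi_f=\Bigl(\int if(a)e^{ia}da\Bigr)\delta_0,\label{f1}\\
\int_\C|\sa\wedge\Phi_f(\cdot-\xi)|\lesssim\eps\|f\|_\infty,\qquad\sup_\theta\int_\R|\Phi_f(\partial_t)|\,dt\le\pi\|f\|_\infty,\label{f2}\\
|\nabla_0^j\Phi_f|\lesssim\|f\|_{C^1}\min(1,|\zeta|)^{-1-j},\qquad j=0,1.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
The Euclidean gradient of $\alpha$ is $|1-e^{-\zeta}|^{-1}n$, where $n=ie^{i(\alpha-\theta)}$. Thus,
\begin{equation}\label{f4}
\Phi_f=f(\alpha)\,|1-e^{-\zeta}|^{-1}\,n\otimes n ,
\end{equation}
which gives the first claim and \eqref{f3}. Next, $D_0\Phi_f=e^{-i\theta}d(e^{i\theta}\Phi_f)$. The form $e^{i\theta}\Phi_f=if(\alpha)e^{i\alpha}d\alpha$ is closed away from $0$, and its circulation around $0$ gives \eqref{f1}.

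By the coarea formula, the first integral in \eqref{f2} equals $\int|f(a)|\int|\sa(\dot\gamma_{\xi,a})|\,dr\,da$, so Lemma \ref{ray} applies. For the second, $e^\zeta$ maps a horizontal line to a half-line, and the variation of $\alpha$ there is at most $\pi$.
\end{proof}

Fix a real-linear map $v\mapsto f_v$ from $\C$ to the real functions in $C_c^\infty(-1,1)$ such that $\int if_ve^{ia}da=v$. Since $2>\pi/2$, there is an even $\chi\ge0$ in $C_c^\infty(-2,2)$, positive on $[-1,1]$, with $\int\chi(a)\cos a\,da=0$. After multiplying it by a constant, $|f_v|\le|v|\chi$. Therefore,
\begin{equation}\label{f5}
\Phi_{f_v+|v|\chi}\ge0,\qquad D_0\Phi_{f_v+|v|\chi}=v\delta_0,\qquad D_0\Phi_\chi=0 .
\end{equation}

Take $\Psi\ge0$ in $C_c^\infty(B(0,4))$, positive on $|\zeta|\le3$, with integral $1$. Let $\Psi_r=r^{-2}\Psi(\cdot/r)$, $r\le1$. Near $0$, the vector $n$ in \eqref{f4} runs over an arc of directions, so $\int_{|\zeta|<r}\Phi_\chi\gtrsim r\,{\rm Id}$. This and \eqref{f3} give
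\begin{gather}
\Phi_\chi*\Psi_r\gtrsim r^{-1}{\rm Id}\quad\text{on }B(0,2r),\label{f6}\\
|\nabla_0^j(\Phi_\chi*\Psi_r)|\lesssim(r+\min(1,|\zeta|))^{-1-j},\qquad j=0,1.\label{f7}
\end{gather}
All these kernels are supported in a horizontal strip of bounded width. So, after periodization, the upper bounds hold on $\Cy$ with $d(\zeta,0)$ in place of $\min(1,|\zeta|)$.

\subsection{Construction of the convex function}

\begin{proof}[Proof (of Theorem \ref{TC})]
Put $L=\eta^{-2}$, $\eps=L^{-4}$, and $\ell_\xi=\ell(\xi)$. For a periodic $m\ge0$, define
\[
\mathcal Mm=\int_\C m(\xi)\int_{L\ell_\xi<r<1}\varpi_\xi(r)\,\Psi_r(\cdot-\xi)\,\frac{dr}r\,d\xi,\qquad\varpi_\xi(r)=\Bigl(\frac{L\ell_\xi}r\Bigr)^{1/2}+r^{1/2}.
\]
The integral of $\varpi_\xi\,dr/r$ over this range is at most $4$, so $\mathcal M$ has norm at most $4$ in $L^1(\Cy)$.\smallskip

{\it Step 1. The compatibility equation.} Let $\sigma\in L^1(\Cy)$ be complex-valued and supported in $t\ge t_0$. Put $m=|\sigma|+|\mu|+m_*$ and
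\begin{equation}\label{om}
\omega=i\,d\theta+\int_\C\Phi_{f_{\sigma(\xi)}+|\sigma(\xi)|\chi}(\cdot-\xi)\,d\xi+L^2\,\Phi_\chi*\mathcal Mm .
\end{equation}
By \eqref{f3} and \eqref{f5}, the three terms are symmetric, nonnegative, and in $L^q_{\rm loc}$ for $q<2$. Also, $D_0\omega=\sigma$, and $\omega=i\,d\theta$ near $t=-\infty$. Let $Y$ solve
\[
\partial_tY+i\sa_1Y=\omega_1,\qquad Y=1\ \text{ near }t=-\infty .
\]
Since $\sa_1$ is real, Lemma \ref{ray} and \eqref{f2} give
\[
\|Y-1\|_\infty\lesssim\eps+L^2\|m\|_1,\qquad\|\sa\wedge\omega\|_1\lesssim\eps(1+L^2\|m\|_1).
\]
For two functions $\sigma,\tilde\sigma$, the same bounds give
\[
\|Y-\tilde Y\|_\infty\lesssim L^2\|\sigma-\tilde\sigma\|_1,\qquad\|\sa\wedge(\omega-\tilde\omega)\|_1\lesssim\eps L^2\|\sigma-\tilde\sigma\|_1 .
\]
Therefore, the map $\sigma\mapsto i\mu Y-i\,\sa\wedge\omega$ has Lipschitz constant $O(\eps L^2)$ in $L^1$. It preserves the support condition, and its value at $0$ has norm $O(\eps)$. Let $\sigma$ be its fixed point. Then
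\begin{equation}\label{fix}
D\omega=i\mu Y,\qquad\|m\|_1\lesssim\eps,\qquad\|Y-1\|_\infty\lesssim L^{-2}.
\end{equation}

{\it Step 2. Integration.} By the definition of $Y$, we have $DY-\omega=\varrho\,d\theta$ with some distribution $\varrho$. By \eqref{fix}, $D(DY-\omega)=0$, that is, $(\partial_t+i\sa_1)\varrho=0$. Since $\sa_1$ is smooth and $\varrho=0$ near $t=-\infty$, we get $DY=\omega$.

Thus $\nabla Y$ is symmetric, and the $1$-form dual to $Y$ is closed. It equals $d(e^t)$ near $t=-\infty$, so it is exact. We obtain $b$ such that $b=e^t$ near $t=-\infty$ and
\[
\nabla b=Y,\qquad\nabla^2b=e^{-U}\omega,\qquad b=\int_{-\infty}^te^U\,{\rm Re}\,Y\,dt' .
\]
Now \eqref{A} follows from \eqref{fix} and Lemma \ref{conf}.\smallskip

{\it Step 3. The lower bound.} Fix a cell $B=B(\zeta,\ell)$ with $k\rho\ge N$. We take $N$ so large that $L\ell_\xi\le1/8$ whenever $d=d(\zeta,\xi)<1$. Put
\[
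r_\xi=L\ell_\xi+d,\qquad p=L^2\int_{d<1/2}\frac{\varpi_\xi(r_\xi)}{r_\xi}\,m(\xi)\,d\xi,\qquad P(B)=e^{-U_B}p .
\]
For $d<1/2$, Lemma \ref{slow} gives
\begin{equation}\label{ell}
\ell\lesssim(\ell_\xi r_\xi)^{1/2}\le\eta r_\xi,\qquad\ell+d\sim\ell_\xi+d\ge r_\xi/L .
\end{equation}
So $2B\subset B(\xi,2r_\xi)$. In the last term of \eqref{om}, keep only $d<1/2$ and $r_\xi<r<3r_\xi/2$. By \eqref{f6},
\begin{equation}\label{low}
\omega\gtrsim{\rm diag}(0,1)+p\,{\rm Id}\quad\text{on }2B .
\end{equation}
The term $r^{1/2}$ in $\varpi_\xi$, together with \eqref{c3} and \eqref{ell}, shows that
\begin{equation}\label{dich}
e^{|U_B-\log\rho|}\lesssim1+p .
\end{equation}
The last two bounds imply \eqref{B}. If $\xi\in B$, then $\ell_\xi\sim\ell$, $r_\xi\sim L\ell$, and $\varpi_\xi(r_\xi)\gtrsim1$. Hence $p\gtrsim\ell^{-1}\int_Bm_*$. By \eqref{cell}, this is the second bound in \eqref{D}.\smallskip

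{\it Step 4. The trace.} Let $S={\rm tr}\,\omega$, so that $\Delta b=e^{-U}S$. Put
\[
h(B)=e^{-U_B}S_B,\qquad I_j=\int_\Cy\frac{m(\xi)}{(\ell+d)^j}\,d\xi .
\]
From \eqref{f3}, \eqref{f7}, \eqref{ell}, and the Minkowski inequality,
\begin{equation}\label{size}
\|S\|_{7/4,2B}\lesssim1+L^2I_1\lesssim\eta/\ell .
\end{equation}
Since $p\lesssim S$ on $2B$, the first bound in \eqref{D} follows from \eqref{c1}, \eqref{cell}, and the H\"older inequality.

The same kernel bounds give
\[
\|S-S_B\|_{3/2,B}\lesssim\ell+\ell I_2+L^2\int_{d<1/2}\frac{\ell}{r_\xi^2}\,m\,d\xi .
\]
By \eqref{ell}, for $d<1/2$,
\[
\frac\ell{r_\xi^2}\lesssim\eta\,\frac{\varpi_\xi(r_\xi)}{r_\xi},\qquad
\frac\ell{(\ell+d)^2}\lesssim\frac{\ell_\xi^{1/2}}{(\ell_\xi+d)^{3/2}}\le L\,\frac{\varpi_\xi(r_\xi)}{r_\xi},
\]
where Lemma \ref{slow} is used once more in the second bound. Thus $\ell I_2\lesssim\ell+p/L$ and $\|S-S_B\|_{3/2,B}\lesssim\ell+\eta p$.

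Next, $\vartheta(B)\le\ell I_1$ and $I_1^2\lesssim\eps I_2$. So, \eqref{c1} and \eqref{size} give
\[
\|(e^{U_B-U}-1)S\|_{3/2,B}\lesssim\ell(1+I_1)(1+L^2I_1)\lesssim\ell+\ell I_2 .
\]
Altogether, $\|\Delta b-h(B)\|_{3/2,B}\lesssim e^{-U_B}(\ell+\eta p)$. If $p\ge1$, then $\ell\le\eta p$. If $p<1$, then \eqref{cell} and \eqref{dich} give $e^{-U_B}\ell\sim k^{-1}\rho^{-2}$. This proves \eqref{C}.
\end{proof}

\section{Part 2. Helmholtz equation, spectral type, and the resolvent}

\subsection{Formulation of main result}

The following estimate concerns a single end. The function $\rho$ in it comes from a model provided by Lemma \ref{red}.

\begin{theorem}\label{TE}
Let $\En\subset M$ be a conical end, $s\in(1/2,1]$, and $\lambda_0>0$. There are a smaller end $\En'$, on which $1\le\rho\le C\lx$, and a compact set $\Ko\subset\En\setminus\En'$ with the following property. For every $a>0$, there is $C_a$ such that
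\begin{multline}\label{E}
\sup_{\En'}|\psi|^2+\int_{\En'}\rho^{-2s}|\psi|^2dA\\
\le e^{-a\sqrt\lambda}\int_\Ko|\psi|^2dA+e^{C_a\sqrt\lambda}\int_M|f|\bigl(|f|+|\psi|+|\nabla\psi|\bigr)dA
\end{multline}
for all $\lambda\ge\lambda_0$ and $\psi\in{\rm Dom}\,H$, where $f=(H-\lambda)\psi$.
\end{theorem}

The set $\Ko$ does not depend on $a$. This is why Theorem \ref{T1} needs no assumption on the rest of $M$. We first check that the condition $\beta(\En)>0$ is needed. Then we prove Theorem \ref{TE} and deduce the results stated in the Introduction.

\subsection{Sharpness of the angle condition}

\begin{lemma}\label{sharp}
There are complete metrics on $\R^2$ that satisfy \eqref{ftc} and $\int K\,dA=2\pi$, for which $H$ has an embedded eigenvalue. There are others for which its spectrum is discrete.
\end{lemma}

\begin{proof}
These examples are standard. Take $dr^2+f(r)^2d\theta^2$ with $f=r$ near $0$, so that $K\,dA=-f''dr\,d\theta$. Let $f=2$ on a long interval and $f=1$ near infinity. The radial functions give the spectrum $[0,\infty)$. On the functions $u(r)e^{i\theta}$, the essential spectrum starts at $1$, while the Rayleigh quotient takes values close to $1/4$. This gives an eigenvalue. If instead $f=e^{-r^2}$ near infinity, separation of variables leads to the potentials $r^2-1+n^2f^{-2}$, and the spectrum is discrete.
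\end{proof}

\subsection{Auxiliary results}

Let $\delta=2s-1$. We take a small $\eta\le\delta/2$, to be fixed in Lemma \ref{carl}, and work in an $\eps$-model with $\eps,N$ from Theorem \ref{TC}. Let
\[
\lambda>0,\qquad\tau\ge4N+\eta^{-1}+\sqrt\lambda,
\]
and define $R\ge1$ by $\tau^2R^{-2\eta}=\eta\lambda$. For $b>0$ and $x=b/R$, put
\[
w(b)=\frac b{(1+x^\delta)^{1/\delta}},\qquad\phi'(b)=\frac{\tau b^{-\eta}}{(1+x)^2},\qquad\kappa(b)^2=\lambda+\phi'(b)^2 .
\]
Both $w$ and $\phi$ are bounded. We have
\[
w/w'=b(1+x^\delta),\qquad|w''|\le2w'/b,\qquad|\phi''|\le3\phi'/b,\qquad\phi'^2x^\delta\le\eta\lambda .
\]
Consequently,
\begin{equation}\label{w1}
\frac w{w'}\,|\phi'\phi''|=\phi'^2(1+x^\delta)\Bigl(\eta+\frac{2x}{1+x}\Bigr)\le\phi'^2(\eta+5x^\delta)\le5\eta\kappa^2 .
\end{equation}
In particular, $|b\kappa'/\kappa|\le5\eta$. So, $k(t)=\kappa(\rho(t))$ satisfies $|(\log k)'|\le1$, and we use it to define the cells.

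Considering $b\le R$ and $b\ge R$ separately, we get $b\kappa\ge\tau/4$ for $b\ge1$. Also, $R\kappa\ge\tau$. Thus $k\rho\ge N$ on $\Omega=\{\rho>1\}$.

By the Vitali lemma and Lemma \ref{slow}, there are cells $B_j=B(\zeta_j,\ell_j)$, $\zeta_j\in\Omega$, such that the discs $B(\zeta_j,\ell_j/2)$ cover $\Omega$ and the discs $2B_j$ have bounded overlap. Let $\{\chi_j\}$ be a partition of unity on $\Omega$ subordinate to $\{B_j\}$, with $|\nabla_0\chi_j|\lesssim1/\ell_j$.

Fix $x_0\in\Omega$ and a cell $B_{j_0}$ that contains it. Apply Theorem \ref{TC} with $m_*$ of mass $\eps$ supported in $B_{j_0}$. From now on, $b$ is the resulting function, and $w,w',\phi,\phi'$ are composed with it. Since $b\sim\rho$, we have $\kappa(b)\sim k$. On $2B_j$, the functions $w,w',k$ are comparable to constants, and
\begin{equation}\label{w2}
b^{-1}\lesssim\eta k,\qquad w\,k^{-1}b^{-2}\lesssim\eta w' .
\end{equation}

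For real $\psi\in C_c^\infty(\Omega)$, put $v=e^\phi\psi$ and $F=e^\phi(\Delta+\lambda)\psi$. Then
\begin{equation}\label{eq}
F=\Delta v+qv-\sT v,\qquad q=\lambda+|\nabla\phi|^2\sim k^2,\qquad\sT v=2\nabla\phi\cdot\nabla v+v\Delta\phi .
\end{equation}
On $2B_j$, we use the variable $y=(\zeta-\zeta_j)/\ell_j$ and put $V=U-U_{B_j}$. By \eqref{cell}, $g=k^{-2}e^{2V}|dy|^2$ there, with $k$ taken at $\zeta_j$. By Lemma \ref{conf}, $e^{\pm V}$ are bounded in $L^{100}(|y|<2)$. Define
\[
\mathcal N_j=\|v\|^2_{L^\infty(|y|<1)}+\|\nabla_yv\|^2_{L^6(|y|<1)} .
\]
The H\"older inequality shows that, for every function $h$,
\begin{equation}\label{hol}
\int_{B_j}|h|\bigl(|\nabla v|^2+k^2v^2+|v||\nabla v||\nabla\chi_j|\bigr)dA\lesssim\|h\|_{3/2,B_j}\,\mathcal N_j .
\end{equation}

\begin{lemma}\label{loc}
If $\eta$ is small, then
\[
\mathcal N_j\lesssim\int_{2B_j}\bigl(\min(1,e^{-V})|\nabla v|^2+k^{-2}F^2\bigr)dA .
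\]
\end{lemma}

\begin{proof}
Denote the right hand side by $\mathcal R^2$. The norms below are taken over $|y|<2$. Equation \eqref{eq} reads
\[
\Delta_yv-2\nabla_y\phi\cdot\nabla_yv+Qv=\tilde F,\qquad Q=k^{-2}e^{2V}(q-\Delta\phi),\quad\tilde F=k^{-2}e^{2V}F,
\]
and $|\nabla_y\phi|\lesssim e^V$. The H\"older inequality gives $\|\nabla_yv\|_{7/4}+\|\tilde F\|_{3/2}\lesssim\mathcal R$. So $\|v-\bar v\|_{14}\lesssim\mathcal R$, where $\bar v$ is the mean of $v$.

By \eqref{D} and \eqref{w2}, $\|k^{-2}\Delta\phi\|_{3/2}\lesssim\eta$. Hence $\|Q\|_{7/5}\lesssim1$, and $\int Q\chi_0\,dy\gtrsim1$ for a fixed nonnegative bump function $\chi_0$. Testing the equation against $\chi_0$ gives $|\bar v|\lesssim\mathcal R$. Thus $\|v\|_{14}\lesssim\mathcal R$.

By Morrey's inequality, $\phi$ has bounded oscillation on $|y|<2$. So, the function $\tilde\psi=e^{\phi(\zeta_j)}\psi$ satisfies $\|\tilde\psi\|_{14}\lesssim\mathcal R$ and
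\[
\|\Delta_y\tilde\psi\|_{3/2}=\|e^{\phi(\zeta_j)-\phi}\tilde F-\lambda k^{-2}e^{2V}\tilde\psi\|_{3/2}\lesssim\mathcal R .
\]
The interior $W^{2,3/2}$ estimate and the Sobolev embedding bound $\tilde\psi$ in $L^\infty\cap W^{1,6}$ on $|y|<1$. The same bound follows for $v=e^{\phi-\phi(\zeta_j)}\tilde\psi$.
\end{proof}

\subsection{The a priori estimate}

\begin{lemma}\label{carl}
If $\eta$ is small enough, then
\[
\eps\,(wkv^2)(x_0)+\int w'k^2v^2\,dA\lesssim\int w|F|\bigl(|\nabla v|+k|v|+k^{-1}|F|\bigr)dA .
\]
\end{lemma}

\begin{proof}
Write $\Delta b=h_1+h_2$, where $h_1=\sum_j\chi_jh(B_j)$. On $\Omega$,
\begin{equation}\label{h}
|h_1|\lesssim\eta k,\qquad h_2=\sum_j\chi_j(\Delta b-h(B_j)),\qquad\nabla h_1=\sum_j(h(B_j)-\Delta b)\nabla\chi_j .
\end{equation}
The multiplier is
\[
\sM v=2X\cdot\nabla v+\gamma v,\qquad X=w\nabla b,\quad\gamma=wh_1+w' .
\]
It satisfies $|\sM v|\lesssim w(|\nabla v|+k|v|)$. Introduce
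\[
\Pi=\int\nabla X(\nabla v,\nabla v)\,dA,\qquad W_j=w'+wP(B_j)\ \text{ at }\zeta_j,\qquad\Sigma=\sum_jW_j\mathcal N_j .
\]
The sum is finite because $\psi$ has compact support.

We have $\nabla X=w\nabla^2b+w'\,db\otimes db$ and $w/\rho\gtrsim w'$. So, \eqref{A} and \eqref{B} give $\nabla X\gtrsim\min(1,e^{-V})W_j\,g$ on $2B_j$. Also, $W_j\lesssim wk$ by \eqref{D}. Lemma \ref{loc} yields
\begin{equation}\label{s1}
\Sigma\lesssim\Pi+\int wk^{-1}F^2dA .
\end{equation}
By \eqref{C} and \eqref{w2}, $w\|\Delta b-h(B_j)\|_{3/2,B_j}\lesssim\eta W_j$. Therefore, \eqref{hol} and \eqref{h} imply
\begin{equation}\label{s2}
\int(\eta w'+w|h_2|)(|\nabla v|^2+k^2v^2)\,dA+\int w|\nabla h_1||v||\nabla v|\,dA\lesssim\eta\Sigma .
\end{equation}

Now multiply \eqref{eq} by $-\sM v$ and integrate by parts. This is legitimate since $v,\nabla v,X,q$ are locally in $W^{1,1}\cap L^\infty$. We get
\[
-\int F\,\sM v\,dA=2\Pi+J_1+J_2+J_3+J_4,
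\]
where
\begin{align*}
J_1&=\int(X\cdot\nabla q)\,v^2dA,&J_2&=-\int({\rm div}X-\gamma)(|\nabla v|^2-qv^2)\,dA,\\
J_3&=\int v\,\nabla\gamma\cdot\nabla v\,dA,&J_4&=\int\sT v\,\sM v\,dA .
\end{align*}
We claim that each $J_i\ge-C\eta\Sigma$. In view of \eqref{s2}, this follows from four pointwise bounds.

(1) Convexity of $b$ and \eqref{w1} give
\[
X\cdot\nabla q=2w\phi'\phi''|\nabla b|^4+2w\phi'^2\,\nabla^2b(\nabla b,\nabla b)\ge-C\eta w'k^2 .
\]

(2) By \eqref{A}, ${\rm div}X-\gamma=wh_2+w'(|\nabla b|^2-1)=wh_2+O(\eta w')$.

(3) By \eqref{w2} and \eqref{h}, $\nabla\gamma=w\nabla h_1+(w'h_1+w'')\nabla b=w\nabla h_1+O(\eta kw')$.

(4) We have $\sT v=(\phi'/w)\sM v+\phi'h_2v+O(\phi'/b)v$. The square $(\phi'/w)(\sM v)^2$ absorbs the contribution of the last term, and
\[
\sT v\,\sM v\ge-Cw|h_2|(|\nabla v|^2+k^2v^2)-Cwkb^{-2}v^2 .
\]
Here $wkb^{-2}\lesssim\eta w'k^2$ by \eqref{w2}.

Thus $\Pi\lesssim\eta\Sigma+\int|F\,\sM v|\,dA$. Substitute this into \eqref{s1} and fix $\eta$ so small that the term $\eta\Sigma$ is absorbed. It remains to note that $\int w'k^2v^2dA\lesssim\Sigma$ by \eqref{hol}, and that $W_{j_0}\gtrsim\eps wk$ by \eqref{D}.
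\end{proof}

\begin{proof}[Proof (of Theorem \ref{TE})]
Fix $\eta,\eps$ as above and take the model from Lemma \ref{red}. In this proof, constants may depend on the end, $s$, and $\lambda_0$, but not on $\lambda,\tau,x_0,\psi$. Since $M$ is complete, $C_c^\infty(M)$ is a core for $H$. So, we can assume that $\psi\in C_c^\infty(M)$ is real.

Choose $T\ge t_1+1$ such that $\rho>1$ for $t\ge T-1$, and let $\Ko=\{T-1\le t\le T+2\}$. The constants in $b\sim\rho$ are uniform. Hence there are fixed $b_1\ge1$ and $T'>T+2$ such that $b\le b_1$ on $\Ko$ and $b\ge2b_1$ on $\En'=\{t\ge T'\}$. Since $|\nabla b|\le2$, we have $\rho\lesssim\lx$ on $\En'$.

Take $\tau=n\sqrt\lambda$ with large $n$. Then $R$ depends on $n$ but not on $\lambda$. Normalize $\phi(b_1)=0$. Then $\phi\le C(n)\sqrt\lambda$ and $w\le R$ everywhere. On $\Ko$, we have $\phi\le0$ and $w\le b_1$. On $\En'$, we have $\phi\ge c\tau$, $w\gtrsim1$, and $w'\gtrsim\rho^{-2s}$, because $R\ge1$. Finally, $1\lesssim k\lesssim\tau$ on $\Omega$.

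Let $\chi(t)$ be a smooth function equal to $0$ for $t\le T$ and to $1$ for $t\ge T+1$. Apply Lemma \ref{carl} to $\chi\psi$, with $x_0\in\En'$. The commutator $[\Delta,\chi]\psi$ is estimated by the Caccioppoli inequality
\[
\int_{T<t<T+1}|\nabla\psi|^2dA\lesssim\int_\Ko\bigl(\lambda\psi^2+|f\psi|\bigr)dA .
\]
We obtain
\begin{multline*}
e^{2c\tau}\Bigl(\psi(x_0)^2+\int_{\En'}\rho^{-2s}\psi^2dA\Bigr)\\
\lesssim\tau^3\int_\Ko\psi^2dA+e^{C(n)\sqrt\lambda}\int_M|f|(|f|+|\psi|+|\nabla\psi|)\,dA .
\end{multline*}
Now take the supremum over $x_0$ and choose $n$ large in terms of $a$.
\end{proof}

\subsection{Proofs of the main theorems}

To find the multiplicity, we need a lower bound for the number of states far out in the end. Recall that $\Cy$ carries the model metric.

\begin{lemma}\label{count}
Let $I\subset(0,\infty)$ be a compact interval. For large $t$, there are sets $Q_t\subset\En'$, on which $\rho\sim\rho(t)$, and numbers $R_t\ge c(I)\rho(t)$ such that
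\[
{\rm Area}(Q_t)\le2R_t^2,\qquad\int_{Q_t}e(I,x)\,dA\ge c_0R_t^2|I| .
\]
Here $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $B=B(t,r)$, where $r=r(I)$ is small. Put $V=U-U_B$ and $y=e^{U_B}(\zeta-t)$, so that $g=e^{2V}|dy|^2$. Let $Q_t$ be the square of side $R_t=re^{U_B}$ centered at $y=0$. By \eqref{c2}, $R_t\ge c(I)\rho(t)$. Since $\mu$ is integrable, $\vartheta(B)\le r+o(1)$ as $t\to\infty$. So, by \eqref{c1}, the mean squares of $e^{\pm V}-1$ over $Q_t$ are as small as we wish. This gives the area bound.

Take $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ with $0\le\chi\le1$ and $\|\chi\|_2\ge0.9$. Let $\lambda$ be the center of $I$, and put
\[
u_\xi=R_t^{-1}\chi(y/R_t)e^{i\xi\cdot y},\qquad\xi\in(2\pi/R_t)\mathbb Z^2,\quad\bigl||\xi|^2-\lambda\bigr|<|I|/20 .
\]
For small $r$ and large $t$,
\[
\|(H-\lambda)u_\xi\|=\|e^{-V}\Delta_yu_\xi+\lambda e^Vu_\xi\|_{L^2(dy)}\le|I|/10,\qquad\|u_\xi-e^{-V}u_\xi\|\le0.1 .
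\]
Hence $\|(1-\sE(I))u_\xi\|\le0.2$ and $\|\sE(I)e^{-V}u_\xi\|\ge0.6$. The functions $e^{-V}u_\xi$ are obtained from an orthonormal system by multiplication by $\chi(y/R_t)$. Therefore,
\[
\sum_\xi\|\sE(I)e^{-V}u_\xi\|^2\le\|\sE(I)1_{Q_t}\|^2_{HS}=\int_{Q_t}e(I,x)\,dA .
\]
The number of terms is $(1+o(1))R_t^2|I|/(40\pi)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T1})]
Fix a compact interval $J\subset(0,\infty)$ and apply Theorem \ref{TE} with $s=3/4$, $\lambda_0=\min J$. Put
\[
W=\rho^{-3/4}1_{\En'},\qquad\sn(\Lambda)=\int_\Ko e(\Lambda,x)\,dA .
\]
Then $\sn$ is a finite measure on $J$. Let $I\subset J$ be an interval, $\lambda\in I$, and let $\psi\in{\rm ran}\,\sE(I)$ be a unit vector. We have $\|(H-\lambda)\psi\|\le|I|$, $\|\nabla\psi\|\le C(J)$, and $\int_\Ko|\psi|^2dA\le\sn(I)$. So, for every $\epsilon>0$, estimate \eqref{E} gives
\begin{equation}\label{meas}
e(I,x)\le\epsilon\,\sn(I)+C_\epsilon|I|\quad(x\in\En'),\qquad\|W\sE(I)W\|\le\epsilon\,\sn(I)+C_\epsilon|I| .
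\end{equation}
The first inequality compares measures, so it extends to all Borel subsets of $J$.\smallskip

{\it Absolute continuity.} Let $\Lambda\subset J$ have Lebesgue measure zero. Sending $\epsilon\to0$ gives $e(\Lambda,x)=0$ on $\En'$. Thus every $\psi\in{\rm ran}\,\sE(\Lambda)$ vanishes on $\En'$. The function $(e^{y\sqrt H}\psi)(x)$ is harmonic on $M\times\R$. It vanishes on $\En'\times\R$, because $e^{y\sqrt H}\psi\in{\rm ran}\,\sE(\Lambda)$. By unique continuation \cite{Ar}, $\psi=0$. Since $J$ is arbitrary, $H$ is absolutely continuous on $(0,\infty)$. Zero is not an eigenvalue, since $M$ has infinite area.\smallskip

{\it Multiplicity.} We can now represent $H$ as multiplication by $\lambda$ in $\int^\oplus\mathfrak h_\lambda\,d\lambda$. Suppose that $\dim\mathfrak h_\lambda\le n_0<\infty$ on a set $\Lambda\subset J$ of positive measure (the value $0$ is allowed). The measure $\sn$ is absolutely continuous. So, for $\epsilon=1$, the right hand sides in \eqref{meas} equal $\int_I\Theta\,d\lambda$ with some $\Theta\in L^1(J)$.

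Take any finite orthonormal system $\{u_i\}$ in $L^2(M)$. By \eqref{meas} and differentiation, the Gram matrix of the vectors $(Wu_i)(\lambda)\in\mathfrak h_\lambda$ has norm at most $\Theta(\lambda)$ a.e. On $\Lambda$, its rank is at most $n_0$. Integrating its trace over $\Lambda$ and taking the supremum over the systems, we get
\begin{equation}\label{tr}
\int_{\En'}\rho^{-3/2}e(\Lambda,x)\,dA={\rm tr}\,W\sE(\Lambda)W\le n_0\int_\Lambda\Theta\,d\lambda<\infty .
\end{equation}
By the Lebesgue differentiation theorem, there is an interval $I\subset J$ with $\int_{I\setminus\Lambda}\Theta\le c_0|I|/4$. Then $e(I\setminus\Lambda,x)\le c_0|I|/4$ on $\En'$, and Lemma \ref{count} gives
\[
\int_{Q_t}e(\Lambda,x)\,dA\ge\frac{c_0}2R_t^2|I|\ge c'(I)\rho(t)^2 .
\]
By \eqref{tr}, the left hand side is $O(\rho(t)^{3/2})$. Sending $t\to\infty$, we get a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T2})]
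We can assume that $s\le1$, $|\epsilon|\le1$, and that the ends $\En_j$ are disjoint. Apply Theorem \ref{TE} to each of them. Let $M_0$ be the closure of $M\setminus\bigcup\En_j'$. It is compact and contains the sets $\Ko_j$. Take a compact neighborhood $M_1$ of $M_0$ with smooth boundary, and embed it isometrically in a closed connected surface $\tilde M$.

We use the following spectral inequality \cite{JL}. If $O\subset\tilde M$ is open and nonempty, and $u$ is a sum of eigenfunctions on $\tilde M$ with eigenvalues at most $E$, then $\|u\|\le Ce^{C\sqrt E}\|u\|_{L^2(O)}$. For arbitrary $u\in W^{2,2}(\tilde M)$, the part of $u$ with eigenvalues above $\lambda+1$ has norm at most $\|(\Delta+\lambda)u\|$. Hence
\[
\|u\|\le e^{C\sqrt\lambda}\bigl(\|u\|_{L^2(O)}+\|(\Delta+\lambda)u\|\bigr).
\]
Let $\psi\in{\rm Dom}\,H$ and $f=(H-\lambda)\psi$. Take $u=\chi\psi$, where $\chi=1$ near $M_0$ and $\chi$ is supported in the interior of $M_1$. Choose $O\subset M_1\setminus M_0$. With the Caccioppoli inequality, this gives
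\[
\int_{M_0}|\psi|^2dA\le e^{C_0\sqrt\lambda}\Bigl(\int_{M_1\setminus M_0}|\psi|^2dA+\|f\|^2\Bigr).
\]
The constant $C_0$ does not depend on $a$. So, we can combine this with \eqref{E} for large $a$ and absorb the integrals over $\Ko_j$:
\begin{equation}\label{glob}
\|\lx^{-s}\psi\|^2\le e^{C\sqrt\lambda}\int_M|f|(|f|+|\psi|+|\nabla\psi|)\,dA .
\end{equation}

Now let $\psi=(H-\lambda-i\epsilon)^{-1}h$, so that $f=h+i\epsilon\psi$. Put $A_1=\|\lx^{-s}\psi\|$ and $A_2=\|\lx^sh\|$. The imaginary and real parts of $\langle h,\psi\rangle$ give
\[
|\epsilon|\,\|\psi\|^2\le A_1A_2,\qquad|\epsilon|\,\|\nabla\psi\|^2\le(\lambda+1)A_1A_2 .
\]
The real part of $\langle h,\lx^{-2s}\psi\rangle$ gives $\|\lx^{-s}\nabla\psi\|\le C(\sqrt{1+\lambda}\,A_1+A_2)$. Substituting into \eqref{glob}, we get $A_1^2\le e^{C\sqrt\lambda}(A_1A_2+A_2^2)$. Thus $A_1\le e^{C\sqrt\lambda}A_2$.
\end{proof}

Two questions are left open by our argument.
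\begin{itemize}
\item[(1)] Can $H$ have singular continuous spectrum if \eqref{ftc} holds and the area growth is superlinear but not quadratic?
\item[(2)] How does the resolvent in Theorem \ref{T2} behave as $\lambda\to0$?
\end{itemize}

\section{Examples}

\begin{itemize}
\item Let $M$ be a complete noncompact surface immersed in $\R^n$, with second fundamental form in $L^2$. The Gauss equation gives \eqref{ftc}. M\"uller and \v Sver\'ak \cite{MS} proved that on each end the metric is comparable to $|z|^{2m-2}|dz|^2$ in a conformal coordinate, with an integer $m\ge1$. So $\beta=m$, and both Theorems \ref{T1} and \ref{T2} apply.\smallskip

\item If $M$ is simply connected, $K\le0$, and \eqref{ftc} holds, then $\beta\ge1$. Both theorems hold with no pointwise decay of $K$.\smallskip

\item Take a real $f\in C^\infty(\C)\cap L^1(\C)$ with $\int f<2\pi$, and let $c=\exp\mathcal Pf$, with $\mathcal P$ from \eqref{hub}. The acoustic operator $-c^2\Delta_0$ in $L^2(c^{-2}dz)$ is the Laplacian of the metric $c^{-2}|dz|^2$, and $K\,dA=f\,dz$. This metric is already in the form \eqref{hub}, with $\beta(\En)=1-(2\pi)^{-1}\int f>0$. It is complete, because the function $b$ in \eqref{A} is Lipschitz and tends to infinity. So both theorems apply. For instance, $f$ can be a sum of bumps with integrals $(-1)^jj^{-2}$, placed at any distinct points that tend to infinity. If the bumps are narrow enough, then $\inf c=0$, $\sup c=\infty$, and $K$ is unbounded from above and below.
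\end{itemize}

\end{document}
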